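\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ri}{ri}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[An elementary proof of the multifractal formalism]{An elementary proof of the higher-dimensional multifractal formalism for conformal graph directed Markov systems}
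\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kesseb\"ohmer and Urba\'nski on vector-valued multifractal level sets of infinite conformal graph directed Markov systems. One mass distribution, obtained by expanding a square, treats interior and boundary values alike. No Gibbs measures, entropy, ergodic theorems or derivatives of the pressure are used. The dimension formula is obtained for every value, without regularity or independence assumptions.
\end{abstract}

\keywords{Multifractal formalism, conformal graph directed Markov systems, mass distribution principle.}
\subjclass{37C45, 28A80}

\maketitle

\section{Introduction and statements of main results}

Let $\Phi=(\phi_e:X_{t(e)}\to X_{i(e)})_{e\in E}$ be a \emph{conformal}, \emph{finitely irreducible} graph directed Markov system in the sense of \cite{MU}, with finite vertex set $V$ and countable edge set $E$. The definitions are recalled in Section \ref{sec:gdms}. We write $(E_A^\infty,\sigma)$ for its shift space, $\pi$ for its coding map and
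\[
I(\omega):=-\log|\phi'_{\omega_1}(\pi(\sigma\omega))|
\]
for its geometric potential. Fix a bounded H\"older continuous function $J:E_A^\infty\to\R^d$. With $S_nf:=\sum_{k=0}^{n-1}f\circ\sigma^k$, the level sets to be studied are
\[
\F_\alpha(v):=\Big\{\pi(\omega):i(\omega_1)=v,\ \lim_{n\to\infty}\frac{S_nJ(\omega)}{S_nI(\omega)}=\alpha\Big\},\qquad v\in V,\ \alpha\in\R^d.
\]
The topological pressure $\P$ determines a convex function $\beta:\R^d\to\R$ and its concave Legendre transform,
\begin{equation}\label{eq:beta}
\beta(t):=\inf\{b\in\R:\P(\ip tJ-bI)\le0\},\qquad
\hb(\alpha):=\inf_{t\in\R^d}\big(\beta(t)-\ip t\alpha\big).
\end{equation}
For a $\sigma$-invariant Borel probability measure $\mu$ let $Q(\mu):=\int J\,d\mu/\int I\,d\mu$, read as $0$ if $\int I\,d\mu=\infty$. Following Kesseb\"ohmer and Urba\'nski \cite{KU} we consider the value sets
\begin{align*}
K&:=\{\alpha:\F_\alpha(v)\ne\emptyset\text{ for some }v\in V\},\\
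L&:=\{Q(\mu):\mu\text{ is a $\sigma$-invariant Borel probability measure}\},\\
M&:=\{\alpha:\alpha\text{ is a subgradient of $\beta$ at some }t\in\R^d\}.
\end{align*}
Thus $\alpha\in M$ exactly when the infimum defining $\hb(\alpha)$ is attained, and $M=\nabla\beta(\R^d)$ if $\beta$ is differentiable. Some statements about $M$ need the regularity condition
\begin{equation}\label{eq:reg}
\P(\ip tJ-\beta(t)I)=0\quad\text{for all }t\in\R^d,
\end{equation}
which holds for every infinite co-finitely regular system (Remark \ref{rem:reg}). The first theorem compares the value sets; $\ri$ denotes the relative interior.

\begin{thm}\label{thm:1}
The set $K$ is compact and convex, $K=\{\hb\ge0\}=\{\hb>-\infty\}$, and
\[
\ri K\subset M\subset K,\qquad \ri K\subset L\subset K.
\]
In particular $\Int L\subset M$ and $\overline M=\overline L=K$. If \eqref{eq:reg} holds, then $M=\ri K\subset L$.
\end{thm}

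The components of $J$ are \emph{linearly independent as cohomology classes} if there is no $a\neq0$ for which the sums $S_n\ip aJ$ are uniformly bounded. This is the usual Liv\v sic form of the condition, also used in \cite{KU}.

\begin{thm}\label{thm:2}
Let $E$ be infinite, let \eqref{eq:reg} hold, and let the components of $J$ be linearly independent as cohomology classes. Then $M=\Int K=\Int L$ is a non-empty open convex set and $L\subset\overline{\Int L}$. If also $0\in M$, then $L=\overline M=K$.
\end{thm}

The main result is the formula for the Hausdorff dimension $\HD$ of the level sets. It needs none of the hypotheses of Theorem \ref{thm:2}.

\begin{thm}\label{thm:MF}
For all $v\in V$ and all $\alpha\in\R^d$,
\[
\HD(\F_\alpha(v))=\max\{\hb(\alpha),0\}.
\]
\end{thm}

\begin{rem*}
These statements contain Theorems 1.1, 1.2 and 1.3 of \cite{KU}. The standing assumption there is that $\Phi$ is infinite and co-finitely regular, so that $\beta$ can be defined by \eqref{eq:reg} and $M$ as $\nabla\beta(\R^d)$. The dimension formula is proved there for independent components, and on $\partial K$ only if $0\in M$.
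\end{rem*}

\begin{example*}
Let $\phi_k(x):=2^{-k}(1+x)$ on $[0,1]$, $k\ge1$. Let $J(\omega):=(1,0)$ if $\omega_1=1$ and $J(\omega):=(0,1)$ otherwise. Then $K$ is the triangle with vertices $0$, $(1/\log2,0)$ and $(0,1/\log4)$, and $M$ is its interior, so $0\notin M$. If $Q(\mu)\ne0$ lies on the horizontal side, then $\mu$ is the point mass at $111\ldots$. Hence $L\neq K$. Theorem \ref{thm:MF} applies on the whole of this side, although no invariant measure represents its inner points.
\end{example*}

For finite alphabets the theory is developed in \cite{BSS,FLW,Ol}. In \cite{KU} interior values are treated with Gibbs measures. For boundary values that proof passes to a weak limit of such measures, establishes a semi-continuity property of the entropy, and uses a theorem on generic points of possibly non-ergodic measures. Definition \eqref{eq:beta} is taken from Jaerisch and Kesseb\"ohmer \cite{JK}, who remove the regularity assumption for $d=1$ and interior values by exhausting the system with finite subsystems; see also \cite{JKM}. The closest relative of our Proposition \ref{pro:lower} is Lemma 4.1 of Iommi and Jordan \cite{IJ}. It concerns interval maps, $d=1$ and interior values, and is proved with equilibrium states of finite subsystems. Variational formulae that include boundary values are known for Birkhoff averages of interval maps with infinitely many branches \cite{FJLR,JT}. The usual way to reach such values is to choose a sequence of ergodic measures and to join longer and longer typical orbit segments, as in \cite{GR,IJ,JT}.

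Our argument goes directly from the pressure to a mass distribution. Put $\psi:=J-\alpha I$ and let $\delta<\hb(\alpha)$. We give a cylinder the weight
\[
\exp\big(-\delta S_nI-|S_n\psi|^2/N\big),\qquad N=o(S_nI).
\]
When the cylinder is refined, the square contributes a linear term $\ip t\psi$ with $t=-2S_n\psi/N$. Since $\P(\ip t\psi-\delta I)>0$ for \emph{every} $t$, the subcylinders always have enough weight to receive the mass. This yields a measure dominated by the weights. The first term in the exponent bounds its dimension from below, and the second forces it onto the level set.

Steering against the current sum and controlling the result by its squared norm is the idea behind Blackwell's approachability theorem \cite{Bl}; see \cite{KT} for a related proof of the law of large numbers. We have not seen it used for the present purpose. Apart from the standard distortion estimates \eqref{eq:MU}, the proof of Theorem \ref{thm:MF} uses only the Borel--Cantelli lemma and the mass distribution principle. The other two theorems need in addition some finite-dimensional convexity and Prokhorov's theorem.

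\section{Conformal graph directed Markov systems}\label{sec:gdms}

Each edge $e\in E$ has an initial vertex $i(e)$ and a terminal vertex $t(e)$. As usual, every vertex is the initial vertex of some edge. The incidence matrix $A:E\times E\to\{0,1\}$ satisfies $t(e)=i(e')$ whenever $A_{ee'}=1$. A finite or infinite sequence of edges is \emph{admissible} if $A_{ee'}=1$ for all consecutive letters $e,e'$, and $E_A^\infty$ is the space of infinite admissible sequences. A \emph{word} is a finite admissible sequence $w$; it has length $|w|$ and cylinder $[w]\subset E_A^\infty$. The maps $\phi_e$ are injective and have a common Lipschitz constant $s\in(0,1)$.

\begin{defn}
The system is \emph{finitely irreducible} if there is a finite set $W$ of words such that any two letters $e,e'$ can be joined to a word $epe'$ with $p\in W$. It is \emph{conformal} if the following hold.
\begin{itemize}
\item[(a)] Each $X_v\subset\R^D$ is compact and connected, is the closure of its interior, and satisfies a uniform cone condition.
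\item[(b)] The sets $\phi_e(\Int X_{t(e)})$ are pairwise disjoint in $\bigoplus_vX_v$.
\item[(c)] The $\phi_e$ extend to $C^1$ conformal embeddings between fixed connected open neighbourhoods of the $X_v$, and $\log|\phi_e'|$ is H\"older continuous uniformly in $e$.
\end{itemize}
\end{defn}

For a word $w$ of length $n$ put $\phi_w:=\phi_{w_1}\circ\dots\circ\phi_{w_n}$, $\Delta_w:=\phi_w(X_{t(w_n)})$ and $U_w:=\phi_w(\Int X_{t(w_n)})$. The point $\pi(\omega)$ is the only element of $\bigcap_n\Delta_{\omega|_n}$. By (b), $U_w$ and $U_{w'}$ are disjoint unless one of the two words is a prefix of the other. We write $\ll$ for an inequality up to a constant factor. From \cite[Section 4.2]{MU} we take the distortion estimates
\begin{equation}\label{eq:MU}
\sup|\phi_w'|\ll\inf|\phi_w'|,\qquad \diam\Delta_w\ll\sup|\phi_w'|,
\end{equation}
which hold uniformly in $w$, with extrema over $X_{t(w_n)}$.

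By a \emph{potential} we mean a linear combination $f$ of $I,J_1,\dots,J_d$. Choose once and for all a point in each cylinder $[w]$, and let $f(w)$ be the value of $S_{|w|}f$ at this point. The chain rule, \eqref{eq:MU} and the H\"older continuity of $J$ give
\begin{equation}\label{eq:add}
S_{|w|}f=f(w)+O(1)\ \text{ on }[w],\qquad f(wu)=f(w)+f(u)+O(1),
\end{equation}
with constants depending only on $f$. The same notation applies to vectors of potentials. Moreover $I\ge-\log s>0$, and \eqref{eq:MU} gives
\begin{equation}\label{eq:geo}
\diam\Delta_w\ll\e^{-I(w)},\qquad\vol U_w\gg\e^{-DI(w)}.
\end{equation}
Adding up volumes, we obtain
\begin{equation}\label{eq:sum}
\sum_{|w|=n}\e^{-DI(w)}\ll1,\qquad\text{and hence}\qquad\sum_w\e^{-(D+1)I(w)}<\infty.
\end{equation}
In particular, each set $\{I\le T\}$ meets only finitely many cylinders of length one.

Fix $v\in V$ and a letter $e_0$ with $i(e_0)=v$. A \emph{loop} is a word $u$ which begins with $e_0$ and can be followed by $e_0$. Loops can be concatenated freely. For every word $w$ choose $p,q\in W$ such that $\overline w:=e_0pwq$ is a loop. Since $W$ is finite, there is a constant $\ell$ such that
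\begin{equation}\label{eq:close}
|\overline w|\le|w|+\ell,\qquad f(\overline w)=f(w)+O(1).
\end{equation}

\section{Pressure and dimension}

For a potential $f$ let $Z_n(f):=\sum_{|w|=n}\exp\sup_{[w]}S_nf$. These numbers are submultiplicative, and by finite irreducibility they are all finite or all infinite. The \emph{pressure} is
\[
\P(f):=\lim_{n\to\infty}\tfrac1n\log Z_n(f)=\inf_n\tfrac1n\log Z_n(f).
\]
It is monotone, it is convex by H\"older's inequality, and $\P(f-\epsilon I)\le\P(f)+\epsilon\log s$ for $\epsilon>0$. For fixed $t$ we have $|\ip tJ|\ll I$, and $\P(-DI)\le0<\P(I)$ by \eqref{eq:sum}. It follows that $\beta$ is finite and convex, and that
\begin{equation}\label{eq:sign}
\P(\ip t{J-\alpha I}-\delta I)\ \begin{cases}>0&\text{if }\delta<\beta(t)-\ip t\alpha,\\<0&\text{if }\delta>\beta(t)-\ip t\alpha.\end{cases}
\end{equation}

\begin{rem}\label{rem:reg}
For an infinite co-finitely regular system there is $\theta\geq0$ such that $\P(-bI)$ is finite for $b>\theta$ and tends to $\infty$ as $b\searrow\theta$ \cite[Section 4.3]{MU}. The convex function $b\mapsto\P(\ip tJ-bI)$ differs from it by at most $|t|\sup|J|$. It therefore decreases continuously from $\infty$ to $-\infty$ on $(\theta,\infty)$, which gives \eqref{eq:reg}.
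\end{rem}

Let $Y_n(f)$ be the sum of $\e^{f(u)}$ over all loops $u$ of length $n$.

\begin{lem}\label{lem:loops}
For every potential $f$ we have, uniformly in $n$,
\[
Y_n(f)\ll\e^{n\P(f)}\ll Y_n(f)+\dots+Y_{n+\ell}(f).
\]
\end{lem}

\begin{proof}
Concatenating $k$ loops gives $Z_{kn}(f)\ge(cY_n(f))^k$ with $c>0$ depending only on $f$. Letting $k\to\infty$ proves the first estimate. By \eqref{eq:close} we have $\e^{n\P(f)}\le Z_n(f)\ll\sum_{|w|=n}\e^{f(\overline w)}$, and each loop occurs at most $\ell+1$ times in this sum. This proves the second.
\end{proof}

For the rest of this section fix $\alpha\in\R^d$ and put $\psi:=J-\alpha I$. The upper bound is the usual covering argument.

\begin{prop}\label{pro:upper}
If $\delta>\hb(\alpha)$ and $\F_\alpha(v)\ne\emptyset$, then $\delta>0$ and $\HD(\F_\alpha(v))\le\delta$.
\end{prop}

\begin{proof}
By \eqref{eq:sign} there are $t$ and $\epsilon>0$ such that $f:=\ip t\psi-(\delta-\epsilon)I$ has negative pressure. Let $\mathcal C_n$ be the set of words $w$ with $|w|\ge n$ and $\ip t{\psi(w)}\ge-\epsilon I(w)$. The sets $\Delta_w$, $w\in\mathcal C_n$, cover $\F_\alpha(v)$, and
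\[
0<\sum_{w\in\mathcal C_n}\e^{-\delta I(w)}\le\sum_{k\ge n}Z_k(f)\longrightarrow0\qquad(n\to\infty).
\]
Hence $\delta>0$, and \eqref{eq:geo} gives the dimension bound.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{pro:lower}
If $\delta\in\R$ and $\delta<\hb(\alpha)$, then $\F_\alpha(v)\ne\emptyset$ and $\HD(\F_\alpha(v))\ge\delta$.
\end{prop}

\begin{proof}
Choose $\kappa\ge1$ such that $|\psi|\le\kappa I$ and such that the errors in \eqref{eq:add} have norm at most $\kappa$ for $f=I$ and $f=\psi$.

\smallskip
\emph{Step 1: finite sets of loops.} Call a finite set $G$ of loops of equal length \emph{good for} $t\in\R^d$ if $I(u)\ge\kappa$ for all $u\in G$ and
\begin{equation}\label{eq:good}
\sum_{u\in G}\e^{\ip t{\psi(u)}-\delta I(u)}>\e^{\kappa|t|+\kappa|\delta|+1}.
\end{equation}
Its \emph{size} is $\max_{u\in G}\kappa(I(u)+1)$. By \eqref{eq:sign} and Lemma \ref{lem:loops} we have $\limsup_nY_n(\ip t\psi-\delta I)=\infty$, so every $t$ has a good set. A set that is good for $t$ is good for all nearby parameters. By compactness there is, for each $R\ge0$, a least integer $H(R)$ such that every $t$ with $|t|\le R$ has a good set of size at most $H(R)$.

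For $T>0$ let $N(T)$ be the least positive integer $N$ with
\[
H(2\kappa T/N)\le\sqrt N.
\]
Since $H$ is non-decreasing, $N(T)$ exists and is non-decreasing in $T$. For $\epsilon>0$ we have $N(T)\le\lceil\epsilon T\rceil$ as soon as $\epsilon T\ge H(2\kappa/\epsilon)^2$. Thus $N(T)=o(T)$ as $T\to\infty$.

\smallskip
\emph{Step 2: the measure.} Give each loop $w$ the weight
\[
\rho(w):=\exp\Big(-\delta I(w)-\frac{|\psi(w)|^2}{N(I(w))}\Big).
\]
Fix $w$, and put $N:=N(I(w))$ and $t:=-2\psi(w)/N$. Since $|t|\le2\kappa I(w)/N$, we can choose a set $G(w)$ that is good for $t$ and has size at most $\sqrt N$. For $u\in G(w)$ we then have
\begin{equation}\label{eq:step}
I(w)\le I(wu)\le I(w)+\sqrt{N(I(w))},
\end{equation}
and $y:=\psi(wu)-\psi(w)$ satisfies $|y-\psi(u)|\le\kappa$ and $|y|\le\sqrt N$. Therefore
\begin{align*}
\frac{|\psi(wu)|^2}{N(I(wu))}\le\frac{|\psi(w)+y|^2}{N}
&=\frac{|\psi(w)|^2}N-\ip ty+\frac{|y|^2}N\\
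&\le\frac{|\psi(w)|^2}N-\ip t{\psi(u)}+\kappa|t|+1.
\end{align*}
Also $\delta I(wu)\le\delta I(w)+\delta I(u)+\kappa|\delta|$. So \eqref{eq:good} yields
\begin{equation}\label{eq:key}
\sum_{u\in G(w)}\rho(wu)\ge\rho(w).
\end{equation}

Form a tree whose root is any loop $w_0$ and in which the children of $w$ are the loops $wu$, $u\in G(w)$. The children of a node have equal length, so their cylinders are disjoint. We may thus identify the infinite branches with the points of a compact set $\Omega\subset[e_0]$. Give the root the mass $\rho(w_0)$, and divide the mass of each node among its children in proportion to their weights. This defines a finite non-zero Borel measure $m$ on $\Omega$. By \eqref{eq:key} and induction,
\begin{equation}\label{eq:mass}
m([w])\le\rho(w)\quad\text{for every node }w.
\end{equation}

\smallskip
\emph{Step 3: the measure lives on the level set.} By \eqref{eq:mass} and \eqref{eq:sum}, the masses of the nodes with $\rho(w)<\e^{-(D+1)I(w)}$ have a finite sum. By the Borel--Cantelli lemma, $m$-almost every $\omega$ passes through only finitely many of them. Let $w_0,w_1,\dots$ be the nodes on such a branch, and put $T_k:=I(w_k)$, so that $T_k\to\infty$. For large $k$ we have $\rho(w_k)\ge\e^{-(D+1)T_k}$, that is,
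\[
|\psi(w_k)|^2\le(D+1-\delta)\,T_kN(T_k)=o(T_k^2).
\]
For $|w_k|\le n<|w_{k+1}|$ we have $S_nI(\omega)\ge T_k-\kappa$, while $|\psi|\le\kappa I$ and \eqref{eq:step} give
\[
|S_n\psi(\omega)|\le|\psi(w_k)|+\kappa(T_{k+1}-T_k)+O(1)=o(T_k).
\]
Hence $\pi(\omega)\in\F_\alpha(v)$ for $m$-almost every $\omega$. In particular $\F_\alpha(v)\ne\emptyset$.

\smallskip
\emph{Step 4: the mass of a ball.} We may assume $\delta>0$. Let $B\subset\R^D$ be a ball of radius $r=\e^{-T}$, where $T>I(w_0)$. On each branch take the first node $w$ with $I(w)\ge T$. It has mass at most $r^\delta$ by \eqref{eq:mass}, and $I(w)\le T+\sqrt{N(T)}$ by \eqref{eq:step}. None of these nodes is a prefix of another, so their sets $U_w$ are disjoint. By \eqref{eq:geo},
\[
\diam\Delta_w\ll r,\qquad\vol U_w\gg r^D\e^{-D\sqrt{N(T)}}.
\]
Comparing volumes, we see that $O(\e^{D\sqrt{N(T)}})$ of the sets $\Delta_w$ meet $B$. Consequently
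\[
m(\pi^{-1}B)\ll r^\delta\e^{D\sqrt{N(T)}}=r^{\delta-o(1)}\qquad(r\to0),
\]
uniformly in the centre of $B$. The mass distribution principle and Step 3 give $\HD(\F_\alpha(v))\ge\delta$.
\end{proof}

\section{Proofs}

For the first two theorems we use the following facts about a non-empty convex set $S\subset\R^d$ and the finite convex function $\beta$ \cite[Theorems 6.1, 6.3, 11.6, 23.4 and 23.5]{Ro}.
\begin{itemize}
\item[(C1)] The set $\ri S=\ri\overline S$ is convex and dense in $\overline S$. If $x\in\ri S$, $y\in\overline S$ and $0\le\lambda<1$, then $(1-\lambda)x+\lambda y\in\ri S$.
\item[(C2)] If $\alpha\in S\setminus\ri S$, there is $a\in\R^d$ with $\ip a{x-\alpha}\le0$ for all $x\in S$ and with strict inequality for some $x\in S$.
\item[(C3)] The infimum defining $\hb(\alpha)$ is attained for every $\alpha\in\ri\{\hb>-\infty\}$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:1}}

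\subsubsection{Proof of the description of $K$ and of `$\ri K\subset M\subset K$'}
Propositions \ref{pro:lower} and \ref{pro:upper}, in which $v$ is arbitrary, give $\{\hb>-\infty\}\subset K\subset\{\hb\ge0\}$. So the three sets coincide, and
\[
K=\bigcap_{t\in\R^d}\{\alpha:\ip t\alpha\le\beta(t)\}.
\]
This set is closed, convex and bounded. It is non-empty because periodic sequences exist. We have $M\subset K$ because $\hb$ is finite on $M$, and $\ri K\subset M$ by (C3).

\subsubsection{Proof of `$\ri K\subset L\subset K$'}\label{sub:L}
Let $\mu$ be an invariant probability measure and $b>\beta(t)$. For some $n$ we have $Z_n(\ip tJ-bI)<1$, and so $\ip t{S_nJ}\le bS_nI$ everywhere. If $\int I\,d\mu<\infty$, integration gives $\ip t{Q(\mu)}\le b$. Otherwise $I$ is unbounded, which forces $b\ge0=\ip t{Q(\mu)}$. Hence $L\subset K$.

The set $L_0:=\{Q(\mu):\int I\,d\mu<\infty\}$ is convex, since $Q$ maps the segment between two such measures onto the segment between their values. As in \cite{KU}, we approximate by periodic orbits. For $\omega\in E_A^\infty$ and $u:=\overline{\omega|_n}$, \eqref{eq:add} and \eqref{eq:close} give
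\begin{equation}\label{eq:per}
S_nf(\omega)=S_{|u|}f(u^\infty)+O(1)
\end{equation}
for each potential $f$, uniformly in $\omega$ and $n$. The quotient $S_{|u|}J(u^\infty)/S_{|u|}I(u^\infty)$ lies in $L_0$, being the value of $Q$ at the invariant measure on the orbit of $u^\infty$. Thus $L_0$ is dense in $K$, and (C1) gives $\ri K=\ri L_0\subset L$.

It follows that $\Int L\subset\Int K\subset M$ and, by (C1), that $\overline M=\overline L=K$. For later use, note that the periodic quotients lie in $K$, so that \eqref{eq:per} also gives, for $a,\alpha\in\R^d$,
\begin{equation}\label{eq:half}
\ip a{x-\alpha}\le0\ \text{ for all }x\in K\quad\Longrightarrow\quad\sup_{n,\omega}S_n\ip a{J-\alpha I}(\omega)<\infty.
\end{equation}

\subsubsection{Proof of `$M\subset\ri K$' under \eqref{eq:reg}}
We count insertions of a fixed word, a device familiar from the growth of groups (cf.\ \cite{Sa}). Suppose that $\alpha\notin\ri K$ is a subgradient of $\beta$ at $t$. Choose $a$ by (C2) with $S=K$, and put
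\[
f:=\ip tJ-\beta(t)I,\qquad g:=\ip a{J-\alpha I}.
\]
Since $\beta(t)+\ip a\alpha\le\beta(t+a)$, condition \eqref{eq:reg} gives $\P(f)=0\le\P(f+g)$.

By \eqref{eq:half} there is $C\ge0$ with $S_ng\le C$ for all $n\geq0$. The strict inequality in (C2) provides an $\omega$ with $S_ng(\omega)\to-\infty$. So for large $n$ the loop $z:=\overline{\omega|_n}$ satisfies $S_{|z|}g\le-C-1$ on $[z]$. Fix such a $z$. If a word $w$ contains $k$ disjoint copies of $z$, then summing over the copies and the $k+1$ gaps gives $g(w)\le C-k$. Copies whose positions agree modulo $|z|$ are disjoint. Hence $z$ occurs in $w$ at most $|z|(C-g(w))\ll\e^{-g(w)}$ times, and this bounds the number of ways of writing $w=uzu'$.

Let $u,u'$ run over the loops of length at most $n$. For large $n$, Lemma \ref{lem:loops} gives
\[
n^2\ll\Big(\sum_{k\le n}Y_k(f+g)\Big)^2\ll\sum_{u,u'}\e^{(f+g)(uzu')}\ll\sum_{k\le2n+|z|}Y_k(f)\ll n,
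\]
a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:2}}

\subsubsection{Proof of `$M=\Int K=\Int L$'}
Suppose that $\Int K=\emptyset$. Then $K$ lies in a hyperplane $\{x:\ip a{x-\alpha}=0\}$ with $a\ne0$. By \eqref{eq:half} for $a$ and $-a$, the sums $S_n\ip aJ-\ip a\alpha S_nI$ are uniformly bounded. Since $E$ is infinite, $I$ is unbounded, and the case $n=1$ forces $\ip a\alpha=0$. This contradicts independence. Hence $\ri K=\Int K\ne\emptyset$. Theorem \ref{thm:1} now gives $M=\Int K=\Int L$ and $L\subset K=\overline{\Int L}$.

\subsubsection{Proof of `$L=K$ for $0\in M$'}
We must show that every $\alpha\in\partial K$ lies in $L$. By \ref{sub:L} there are invariant measures $\mu_n$ with $\int I\,d\mu_n<\infty$ and $Q(\mu_n)\to\alpha$. Since $\alpha\ne0$ and $J$ is bounded, $b:=\sup_n\int I\,d\mu_n$ is finite. As observed in \cite{KU}, this implies tightness. Indeed, for $\epsilon>0$ the set
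\[
\{\omega:I(\sigma^{j-1}\omega)\le2^jb/\epsilon\text{ for all }j\ge1\}
\]
is a closed subset of a product of finite sets, and it has $\mu_n$-measure at least $1-\epsilon$ by Markov's inequality and invariance.

By Prokhorov's theorem we may assume that $\mu_n$ converges weakly to an invariant probability measure $\mu$, and that $\int I\,d\mu_n\to c$. As $J$ is bounded and continuous, $\int J\,d\mu=c\alpha$. As $I$ is positive and continuous, $\lambda:=c^{-1}\int I\,d\mu$ lies in $(0,1]$. Thus $\alpha=\lambda Q(\mu)$, where $Q(\mu)\in K$ and $0\in\Int K$. If $\lambda<1$, then (C1) would give $\alpha\in\Int K$. Hence $\alpha=Q(\mu)\in L$.\qed

\subsection{Proof of Theorem \ref{thm:MF}}
If $\hb(\alpha)<0$, then $\F_\alpha(v)$ is empty by Proposition \ref{pro:upper} with $\delta=0$, and both sides of the formula vanish. If $\hb(\alpha)\ge0$, let $\delta\nearrow\hb(\alpha)$ in Proposition \ref{pro:lower} and $\delta\searrow\hb(\alpha)$ in Proposition \ref{pro:upper}. This gives $\HD(\F_\alpha(v))=\hb(\alpha)$.\qed

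\end{document}
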